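# Modularity of the diagonal SU(N) cosets from one unit in the fusion ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng Xu proved that the sectors of the coset $SU(N)_{m'}\times SU(N)_{m''}/SU(N)_{m'+m''}$ form a unitary modular category, and he computed its Gauss sum. We prove both statements by one short calculation in the fusion ring. Up to phases and a permutation, the $S$-matrix is the matrix of multiplication by a single element. That element is invertible because it comes from an invertible element of the affine fusion ring. The proof uses no fixed-point resolution, transparency criterion, $\mu$-index or equivalence of categories.

## 1. The theorem and its known proofs

Fix $N\ge2$ and $m',m''\ge1$. Put $m=m'+m''$ and $\mathbf e(t)=\exp(2\pi\sqrt{-1}\,t)$. Let $H=SU(N)_m$ be diagonally embedded in $G=SU(N)_{m'}\times SU(N)_{m''}$. An irreducible positive energy representation $i$ of $LG$ decomposes under $LH$ as
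$$\mathcal H^i=\bigoplus_\alpha \mathcal H_{i,\alpha}\otimes\mathcal H_\alpha .$$
The multiplicity space $\mathcal H_{i,\alpha}$ carries a representation $\pi_{i,\alpha}$ of the coset net, which may be reducible.

Let $X$ be the set of irreducible sectors occurring in the $\pi_{i,\alpha}$. For $x\in X$, write $d_x$ for the statistical dimension and $\omega_x$ for the univalence (twist). Let $Y_{xy}$ be the unnormalized trace of the inverse monodromy of $x$ and $y$.

Let $S^{(k)}$ be the Kac–Peterson matrix of $SU(N)_k$, with $0$ denoting the vacuum weight. Put
$$D=\frac1{S^{(m')}_{00}S^{(m'')}_{00}S^{(m)}_{00}},\qquad c_k=\frac{k(N^2-1)}{k+N},\qquad c=c_{m'}+c_{m''}-c_m .$$

**Theorem** (Xu [X2, Theorem 2.3 and Corollary 2.4]).

1. *The matrix $Y$ is invertible; in fact $(N/D)Y$ is unitary. Hence the sectors in $X$, with their braiding, form a unitary modular category.*
2. $\displaystyle\sum_{x\in X}d_x^2\,\omega_x^{-1}=\frac DN\,\mathbf e(-c/8)$.

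The difficulty comes from labels $(i,\alpha)$ fixed by a nontrivial diagram automorphism. For these, $\pi_{i,\alpha}$ splits, and the entries of $Y$ between the pieces are not simply products of affine $S$-matrix entries.

### Earlier proofs

* **The original proof** [X2] first decomposes the reducible representations by an operator-algebraic argument (Lemma 2.1), and then proves four identities for the pieces (Lemma 2.2). It uses these to exclude nontrivial transparent sectors, that is, sectors with trivial monodromy with all others. It concludes by Rehren's theorem [Re] that $Y$ is invertible when no such sector exists. Part 2 is a further calculation.
* **The $\mu$-index proofs** of Xu [X3, Proposition 2.4] and Longo [Lo] rest on the analysis of two-interval subfactors by Kawahigashi, Longo and Müger [KLM]. They apply to many more cosets.
* **Xu's proof by relative braidings** [X3, after Proposition 2.4] is the shortest direct argument for invertibility that I know. It induces a transparent sector to $G$ and shows that it stays transparent. It uses a global index formula, naturality of relative braidings, and Rehren's theorem. It does not by itself give part 2.
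* **The categorical approach** identifies the coset category with a category of local modules [FFRS], and then applies the modularity theorems of Bruguières, Müger or Kirillov–Ostrik [Br, Mü, KO]. See [MRS, §2.1] for a recent account.

### What is new

The statement is Xu's, and the contribution here is the proof in §3. The idea is to treat the Gauss sum as an *element of the fusion algebra*,
$$\Gamma^-=\sum_x d_x\omega_x^{-1}\,x .$$
One identity, equation (6), computes this element. Its invertibility gives part 1, and its dimension gives part 2. The braiding enters only through the standard formula (1), and we never need to know how any $\pi_{i,\alpha}$ decomposes.

The inputs are among those of the original proof. Its two lemmas, Rehren's theorem and the analysis of transparent sectors are all dispensed with.

Some ingredients are familiar. The element $\Gamma^-$ is a framed Kirby colour of surgery theory [Tu], whose invertibility is usually a consequence of modularity. We use the implication in the opposite direction. Step 2 is a ring-valued version of a cancellation in Xu's proof of part 2. Step 3 is the usual Perron–Frobenius argument for regular elements (compare [EGNO, §3.3] and [X3, Lemma 2.3]).

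## 2. Inputs

The fusion algebras in §§2–3 are complex and commutative. Each has:

* a basis of irreducibles, with nonnegative structure constants;
* a linear conjugation $a\mapsto\bar a$ permuting the basis;
* a dimension homomorphism $d$, with $d_{\bar x}=d_x>0$ on the basis;
* a bilinear form $\langle\ ,\ \rangle$ making the basis orthonormal, with $\langle ab,b'\rangle=\langle b,\bar ab'\rangle$.

Twists have modulus one and satisfy $\omega_{\bar x}=\omega_x$.

### (A) Sector theory [FRS, Re, GL]

Any finite set of irreducible covariant sectors of finite dimension, closed under fusion and conjugation, gives a unitary ribbon category. The only remaining axiom of a unitary modular category is invertibility of $Y$. On a summand $z$ of $xy$, the inverse monodromy is the scalar $\omega_x\omega_y/\omega_z$. Thus
$$Y_{xy}=\omega_x\omega_y\sum_z\langle xy,z\rangle\, d_z\,\omega_z^{-1}.\tag{1}$$

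### (B) Affine data [Kac, Ch. 13; DMS; Wa]

Let $R_k$ be the fusion algebra of $SU(N)_k$. Its basis consists of the dominant weights $\lambda=\sum_j\lambda_j\Lambda_j$ with $\sum_j\lambda_j\le k$. The matrix $S=S^{(k)}$ is symmetric and unitary, and $S_{0\mu}>0$. The maps
$$\chi_\mu(\lambda)=S_{\lambda\mu}/S_{0\mu}$$
are characters that separate the elements of $R_k$. They satisfy $\chi_0=d$ and $\chi_\mu(\bar\lambda)=\overline{\chi_\mu(\lambda)}$. With $T=\mathbf e(-c_k/24)\operatorname{diag}(\omega_\lambda)$, we have
$$STS=T^{-1}ST^{-1}.$$

The algebra $R_k$ is graded by $|\lambda|=\sum_j j\lambda_j \bmod N$. The simple current $J_k=k\Lambda_1$ has dimension $1$ and order $N$, and multiplication by it permutes the basis. Moreover,
$$|J_k\lambda|\equiv|\lambda|+k,\qquad \omega_{J_k\lambda}=\mathbf e\Big(\frac{k(N-1)}{2N}-\frac{|\lambda|}N\Big)\,\omega_\lambda .\tag{2}$$

### (C) Coset fusion rules [KW, §2.7; X1, §4.3, Theorem 4.3]

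Let $W=R_{m'}\otimes R_{m''}\otimes R_m$ and $J=J_{m'}\otimes J_{m''}\otimes J_m$. For a basis element $u=(i,\alpha)=(\lambda',\lambda'',\alpha)$, put
$$d_u=d_{\lambda'}d_{\lambda''}d_\alpha,\qquad \omega_u=\omega_{\lambda'}\omega_{\lambda''}\omega_\alpha^{-1},\qquad q(u)=|\lambda'|+|\lambda''|-|\alpha| \bmod N .$$
The set $E=\{u:q(u)=0\}$ spans a fusion subalgebra $W_0$, which contains $J$.

* **(C1)** $\pi_u\ne0$ exactly when $u\in E$. Every irreducible summand of $\pi_u$ has twist $\omega_u$, since the coset rotation generator is $L_0^G-L_0^H$.
* **(C2)** The vacuum occurs once in $\pi_u$ if $u\in\{1,J,\dots,J^{N-1}\}$, and does not occur otherwise.
* **(C3)** $X$ is finite and spans a fusion algebra $K$. The linear map $P:W_0\to K$ given by $P(u)=[\pi_u]$ is a unital, dimension-preserving algebra homomorphism.

These facts predate [X2] and are its starting point. To show that (C3) conceals no modularity or fixed-point resolution, Appendix A.1 recalls its derivation.

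## 3. Proof of the theorem

Define
$$\Gamma^\pm=\sum_{x\in X}d_x\,\omega_x^{\pm1}\,x\in K .$$
Define $\Gamma_k^\pm\in R_k$ and $\Gamma_W^\pm\in W$ by the same formula, summing over their bases.

**Step 1. The affine elements are invertible.** By (B),
$$\chi_\mu(\Gamma_k^+)=\frac{\mathbf e(c_k/24)\,(STS)_{0\mu}}{S_{00}\,S_{0\mu}}=\frac{\mathbf e(c_k/8)}{S_{00}\,\omega_\mu}.$$
Substituting $\bar\lambda$ for $\lambda$ in the defining sum shows that $\chi_\mu(\Gamma_k^-)$ is the complex conjugate of this number. Hence $\Gamma_k^+\Gamma_k^-=S_{00}^{-2}\cdot1$. Since $\Gamma_W^\pm=\Gamma_{m'}^\pm\otimes\Gamma_{m''}^\pm\otimes\Gamma_m^\mp$, we obtain
$$\Gamma_W^+\Gamma_W^-=D^2\cdot1,\qquad d(\Gamma_W^-)=D\,\mathbf e(-c/8).\tag{3}$$

**Step 2. Averaging imposes the selection rule.** Let $p=\frac1N\sum_{n=0}^{N-1}J^n$. This is an idempotent with $d(p)=1$. Each $P(J^n)$ has dimension one and contains the vacuum, so $P(p)=1$.

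Because $m'+m''-m=0$, the terms involving the levels in (2) cancel. This gives $q(Ju)=q(u)$ and $\omega_{Ju}=\mathbf e(-q(u)/N)\,\omega_u$. The coefficient of $u$ in $J^n\Gamma_W^\pm$ is therefore $\mathbf e(\pm nq(u)/N)\,d_u\omega_u^{\pm1}$. Averaging over $n$ gives
$$p\,\Gamma_W^\pm=\sum_{u\in E}d_u\,\omega_u^{\pm1}\,u\ \in W_0 .\tag{4}$$

**Step 3. Passing to the coset.** Put
$$\rho=\sum_{x\in X}d_x\,x,\qquad r=\sum_{u\in E}d_u\,P(u).$$
We claim that
$$r=N\rho.\tag{5}$$

For $a\in K$ and $y\in X$ we have $\langle a\rho,y\rangle=\langle\rho,\bar ay\rangle=d(a)d_y$. Thus $a\rho=d(a)\rho$, and in particular $r\rho=d(r)\rho$. The same computation in $W_0$, followed by $P$, gives $r^2=d(r)r$.

All coefficients of $r$ are positive, by the definition of $X$. Let $t=\min_x\langle r,x\rangle/d_x$ and $s=r-t\rho$. Then $s$ has nonnegative coefficients, at least one of which is zero, and $rs=d(r)s$. If $s\neq0$, then
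$$d(r)\langle s,y\rangle=\langle rs,y\rangle=\langle r,\bar sy\rangle>0\qquad\text{for every }y\in X,$$
a contradiction. So $r=t\rho$. By (C2), $t=\langle r,1\rangle=N$, which proves (5).

By (C1), $\omega_u=\omega_x$ whenever $x$ occurs in $P(u)$. The coefficient of $x$ in the image of (4) under $P$ is therefore $\omega_x^{\pm1}\langle r,x\rangle=Nd_x\omega_x^{\pm1}$. That is,
$$\boxed{\,P(p\,\Gamma_W^\pm)=N\,\Gamma^\pm.\,}\tag{6}$$

**Step 4. Conclusion.** Take dimensions in (6) and use (3):
$$N\sum_xd_x^2\,\omega_x^{-1}=d(\Gamma_W^-)=D\,\mathbf e(-c/8).$$
This is part 2.

Now multiply the two identities (6) and use (3):
$$N^2\,\Gamma^+\Gamma^-=P(p\,\Gamma_W^+\Gamma_W^-)=D^2P(p)=D^2\cdot1 .$$
So multiplication by $\Gamma^-$ is invertible on $K$. Its Hermitian adjoint, with respect to the basis $X$, is multiplication by $\sum_x d_x\omega_x\bar x=\Gamma^+$. It is therefore $D/N$ times a unitary operator.

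Finally, (1) says that
$$Y_{xy}=\omega_x\omega_y\,\langle xy,\Gamma^-\rangle=\omega_x\,\langle\Gamma^-\bar x,\,y\rangle\,\omega_y .$$
Thus $Y$ is the matrix of multiplication by $\Gamma^-$, up to the permutation $x\mapsto\bar x$ and two diagonal unitaries. Hence $(N/D)Y$ is unitary, and (A) gives part 1. ∎

## Appendix. Complements

The proof above is complete without this appendix. Here we recall why (C3) holds, and give short proofs of the other two results announced in the abstract of [X2]. The underlying ideas are Xu's.

We use the general properties of induction for a cofinite coset [X1, §§4.1–4.2], restated in [X4, §2.2]. The diagonal coset is cofinite by [X1, Corollary 3.1].

There are unital ring homomorphisms
$$i\mapsto\sigma_i,\qquad \alpha\mapsto\eta_\alpha,\qquad x\mapsto a_x$$
from the finite-dimensional sectors of $G$, $H$ and the coset to the sectors of one type III factor. In Xu's notation, $\eta_\alpha=a_{1\otimes\alpha}$ and $a_x=a_{x\otimes1}$. These maps preserve dimensions and conjugates, and their images commute. The maps $\sigma$ and $a$ also preserve $\langle\ ,\ \rangle$. With $\kappa<\infty$ the index of the inclusion of nets,
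$$\langle a_x,\sigma_i\bar\eta_\alpha\rangle=\langle x,\pi_{i,\alpha}\rangle,\qquad \sum_\alpha d(\pi_{i,\alpha})\,d_\alpha=\kappa\,d_i .\tag{7}$$

### A.1. Derivation of (C3)

The formula $F(i,\alpha)=\sigma_i\bar\eta_\alpha$ defines a homomorphism on $W$. By (7) and (C2),
$$\langle F(u),F(v)\rangle=\langle F(u\bar v),1\rangle=\#\{n\in\mathbb Z/N:\ u=J^nv\}.\tag{8}$$

By (7), $a_{\pi_u}$ is a subsector of $F(u)$, so $d(\pi_u)\le d_u$. When $i$ is the vacuum, (8) shows that $F(i,\alpha)$ is irreducible. For such $u\in E$ we therefore have $d(\pi_u)=d_u$. Hence $\kappa=\sum_{|\alpha|\equiv0}d_\alpha^2$.

Put $\rho_j=\sum_{|\alpha|\equiv j}d_\alpha\alpha$. Then $\Lambda_1\rho_j=d_{\Lambda_1}\rho_{j+1}$, so $d(\rho_j)=\kappa$ for every $j$. Consequently, for every $i$,
$$\kappa d_i=\sum_\alpha d(\pi_{i,\alpha})d_\alpha\le d_i\sum_{\alpha:\,(i,\alpha)\in E}d_\alpha^2=\kappa d_i .$$
Equality forces $a_{\pi_u}=F(u)$ for all $u\in E$. Since $a$ is injective, (C3) follows. ∎

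### A.2. Fixed-point resolution

*If the stabilizer of $u=(i,\alpha)\in E$ in $\langle J\rangle$ has order $t$, then $\pi_u$ is a sum of $t$ inequivalent irreducibles, each of dimension $d_u/t$.*

*Proof.* Let $(g,h)$ generate the stabilizer. Choose endomorphisms $\varphi,\psi,\tau$ representing $\sigma_i$, $\bar\eta_\alpha$ and $\sigma_g=\eta_h$. Then $[\tau]$ has order $t$, $[\varphi\tau]=[\varphi]$ and $[\tau\psi]=[\psi]$.

Adjust $\tau$ by an inner automorphism so that $\tau\psi=\psi$, and choose a unitary $w\in\operatorname{Hom}(\varphi\tau,\varphi)$. Then $w$ lies in $\operatorname{Hom}(\varphi\psi,\varphi\psi)$, which has dimension $t$ by (8).

For a left inverse $\Phi$ of $\varphi$, we have $\Phi(w^n)\in\operatorname{Hom}(\tau^n,\mathrm{id})=0$ when $0<|n|<t$. So $1,w,\dots,w^{t-1}$ are linearly independent, and the intertwiner algebra is commutative. Thus $\pi_u$ is a sum of $t$ inequivalent irreducibles.

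By (8), each summand $x$ occurs in $\pi_v$ exactly for the $N/t$ labels $v$ in the orbit of $u$, and then occurs once. So (5) gives $Nd_x=(N/t)d_u$. ∎

### A.3. The Kac–Wakimoto hypothesis

This is [X2, Theorem 3.3]; see [DRX] for a later categorical treatment. Consider any cofinite coset for which the sectors of $G$ and $H$ obey the Verlinde fusion rules, with matrices $S$ and $\dot S$. Put
$$n_{j\beta}=\langle\pi_{j,\beta},1\rangle=\langle\sigma_j,\eta_\beta\rangle,\qquad b(i,\alpha)=\sum_{j,\beta}S_{ij}\overline{\dot S_{\alpha\beta}}\;n_{j\beta}.$$
Here $n_{00}=1$, by uniqueness of the vacuum.

*Suppose that $n_{0\beta}=0$ for $\beta\ne0$. Then $b(i,\alpha)>0$ if and only if $S_{ij}\overline{\dot S_{\alpha\beta}}\ge0$ whenever $n_{j\beta}>0$.*

*Proof.* The "if" direction holds because the term $j=\beta=0$ is positive.

For the converse, the hypothesis gives $\langle\eta_\beta,\eta_\beta\rangle=\langle\eta_{\beta\bar\beta},1\rangle=1$. So $n_{j\beta}>0$ forces $\sigma_j=\eta_\beta$. Consider the images of the minimal idempotents of the two Verlinde algebras,
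$$f=S_{0i}\sum_l S_{il}\,\bar\sigma_l,\qquad \dot f=\dot S_{0\alpha}\sum_\gamma\overline{\dot S_{\alpha\gamma}}\;\eta_\gamma .$$
We have $\langle f\dot f,1\rangle=S_{0i}\dot S_{0\alpha}\,b(i,\alpha)>0$, so $f\dot f\neq0$. Multiplying $\sigma_j=\eta_\beta$ by $f\dot f$ gives $S_{ij}/S_{0i}=\dot S_{\alpha\beta}/\dot S_{0\alpha}$. Hence $S_{ij}\overline{\dot S_{\alpha\beta}}\ge0$. ∎
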